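\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof that most moduli spaces of K3 surfaces are of
general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gritsenko, Hulek and Sankaran proved that the moduli space of polarised
K3 surfaces of degree $2d$ is of general type for $d>61$ and for several
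smaller $d$. Their proof rests on a classification of the singularities
of toroidal compactifications and on computer-assisted estimates for
theta series. We prove their theorem in full with neither. Pluricanonical
forms are extended to an arbitrary smooth model by estimating one
determinant. The vectors needed in $E_8$ come from the three squares
theorem and two small tables that can be checked by hand.
\end{abstract}

\section{Introduction}

An integral lattice $L$ of signature $(2,n)$ determines a Hermitian
symmetric domain $\cD_L$, which is one of the two components of
$$
\{[Z]\in\PP(L\otimes\CC)\mid (Z,Z)=0,\ (Z,\overline Z)>0\}.
$$
Write $\Orth^+(L)$ for the group of isometries of $L$ that preserve
$\cD_L$. For $\Gamma<\Orth^+(L)$ of finite index, the quotient
$\cF_L(\Gamma)=\Gamma\backslash\cD_L$ is a quasi-projective variety of
dimension~$n$ \cite{BB}. The case that concerns us is
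$$
L_{2d}=2U\oplus 2E_8(-1)\oplus\langle-2d\rangle,\qquad
\Gamma_{2d}=\ker\big(\Orth^+(L_{2d})\to
\operatorname{Aut}(L_{2d}^\vee/L_{2d})\big).
$$
Here $n=19$, and $\cF_{2d}=\cF_{L_{2d}}(\Gamma_{2d})$ is the moduli space
of K3 surfaces with a primitive nef polarisation of degree~$2d$.

Kondo \cite{Ko1} showed that $\cF_{2p^2}$ is of general type for large
primes~$p$. The following theorem is the main result of Gritsenko, Hulek
and Sankaran \cite{GHS}, except that general type for $d=52$ was added by
Peterson and Sankaran \cite{PS}. Our purpose is to give a simpler proof.

\begin{introthm}\label{main}
If $d\ge62$ or $d\in\{46,50,52,54,57,58,60\}$, then $\cF_{2d}$ is of
general type. For every $d\ge40$ outside $\{41,44,45,47\}$, it has
non-negative Kodaira dimension.
\end{introthm}

We keep the strategy of \cite{GHS}. Pluricanonical forms are built from
powers of one cusp form of weight less than~$n$, a device that goes back
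to Gritsenko \cite{G}. That cusp form is a quasi-pullback of the Borcherds
form $\Phi_{12}$, as in \cite{BKPS} and \cite{Ko2}. Most of the work in
\cite{GHS} lies in two other steps, and we replace both.

The first step is to extend the pluricanonical forms to a smooth model.
In \cite{GHS} this is done by showing that a suitable toroidal
compactification has canonical singularities if $n\ge9$. The interior and
the two kinds of cusp are analysed separately, and each analysis has to be
repeated for elements some power of which is a quasi-reflection. Ma later
corrected the argument at the $0$-dimensional cusps \cite[Appendix]{Ma1}
and showed that irregular cusps must be taken into account \cite{Ma2}.
Recently Horinaga and Maeda \cite{HM} refined the estimates and obtained
the sharp bound $n\ge6$.

We do not use or reprove these results on singularities. We take any
smooth compactification and look at the monodromy around one boundary
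divisor. Schmid's nilpotent orbit theorem gives the same local description
wherever the divisor lies, over the interior or over a cusp. The volume
form is then a determinant, and its order of vanishing can be bounded row
by row. This proves the following version of the criterion of \cite{GHS}
and \cite{Ma2}. By the \emph{mirror} of a reflection we mean the set of
vectors that it fixes in the affine cone over $\cD_L$.

\begin{introthm}\label{criterion}
Let $L$ have signature $(2,n)$ with $n\ge6$. Let $\Gamma<\Orth^+(L)$ be of
finite index, and assume that $(g+1)^3\ne0$ for every $g\in\Gamma$. Let
$F\neq0$ be a cusp form for $\Gamma$ of weight $a>0$ and character $\det$.
\begin{itemize}
\item[(i)] If $a=n$, then $\cF_L(\Gamma)$ has non-negative Kodaira
dimension.
\item[(ii)] If $a<n$ and $F$ vanishes on the mirror of every reflection
$\sigma$ with $-\sigma\in\Gamma$, then $\cF_L(\Gamma)$ is of general type.
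\end{itemize}
\end{introthm}

Part (i) is a theorem of Freitag \cite{Fr}, which our argument gives at no
extra cost. The assumption on $\Gamma$ serves to exclude Ma's irregular
cusps.

The second step is to find $l\in E_8$ with $l^2=2d$ that is orthogonal to
some roots, but to few. In \cite{GHS} this takes an inequality between the
representation numbers of $E_7$, $E_6$, $D_6$ and $D_5$, analytic bounds,
a machine computation of $240$ Fourier coefficients, and $78$ tabulated
vectors from four families. We instead make one coordinate of $l$ nearly
as large as possible. For large $d$ this rules out all the half-integral
roots, and the three squares theorem supplies the other coordinates.
(Sums of three squares have been used to construct quasi-pullbacks for
other moduli spaces: see for example \cite{BBBF}.) A finite check remains.
It consists of $47$ strings of at most seven digits, all tested by the
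same formula.

The paper is arranged as follows. Section~\ref{forms} reduces
Theorem~\ref{criterion} to a local estimate, which is proved in
Section~\ref{monodromy}. In Section~\ref{borcherds} we construct the cusp
form; the ideas there are those of \cite{BKPS}, \cite{Ko2}, \cite{GHS} and
\cite{GHS2}, in shortened form. In Section~\ref{vectors} we find the
vectors $l$ and deduce Theorem~\ref{main}. Apart from standard facts about
modular forms and lattices, we quote only Schmid's theorem, the existence
of $\Phi_{12}$, the list of unimodular lattices of rank~$8$ and the three
squares theorem. Each is stated where it is used.

\section{Cusp forms and pluricanonical forms}\label{forms}

Put $\ee(z)=\exp(2\pi iz)$, and let $\cD_L^\bullet\subset
L_\CC\setminus\{0\}$ be the cone over $\cD_L$. We assume that $n\ge3$. A
modular form of weight $k$ and character $\chi\in\{1,\det\}$ is a
holomorphic function $G$ on $\cD_L^\bullet$, homogeneous of degree $-k$,
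with $G(gZ)=\chi(g)G(Z)$ for $g\in\Gamma$.

Two isotropic vectors $f,f'\in L_\QQ$ with $(f,f')=1$ give tube domain
coordinates
\begin{equation}\label{tube}
Z(z)=f'+z-\tfrac12(z,z)f,\qquad z\in\langle f,f'\rangle^\perp_\CC,
\end{equation}
and a Fourier expansion $G(Z(z))=\sum_\mu c(\mu)\ee((\mu,z))$. By the
Koecher principle only indices with $\mu^2\ge0$ occur. The form $G$ is a
cusp form if, for all $f$ and $f'$, only indices with $\mu^2>0$ occur. We
need two standard properties of the spaces $S_k(\Gamma,\chi)$ of cusp
forms.
\begin{itemize}
\item[(C1)] If $G\in S_k(\Gamma,\chi)$, its Petersson norm
$|G(Z)|^2(Z,\overline Z)^k$ is bounded. (Cusp forms are bounded as
functions on the group: see \cite[Chapter~I]{HC}.)
\item[(C2)] There is $\epsilon>0$ such that $\dim S_k(\Gamma,1)\ge\epsilon
k^n$ for all sufficiently divisible~$k$. (These are the sections, vanishing
on the boundary, of the powers of an ample line bundle on the Baily--Borel
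compactification \cite{BB}.)
\end{itemize}

We write the invariant volume element as a determinant. Fix a basis
of~$L$, and let $w(z_1,\dots,z_n)$ be holomorphic with values in
$\cD_L^\bullet$. Since $(w,w)=0$, the vectors
$w,\partial_1w,\dots,\partial_nw$ lie in the hyperplane $w^\perp$. So there
is a holomorphic function $J(w)$ such that
\begin{equation}\label{defJ}
\det(u,w,\partial_1w,\dots,\partial_nw)=J(w)\cdot(u,w)
\qquad\text{for all }u\in L_\CC .
\end{equation}
It is non-zero wherever $[w]$ is a local isomorphism to $\cD_L$. A change
of coordinates multiplies it by the Jacobian, and
$$
J(\lambda w)=\lambda^nJ(w),\qquad J(gw)=\det(g)J(w)
$$
for any invertible function $\lambda$ and any $g\in\Gamma$. Therefore, if
$H\ne0$ is a modular form of weight $Mn$ and character $\det^M$, then
$$
\Omega(H)=H(w)\,J(w)^M\,(dz_1\wedge\dots\wedge dz_n)^{\otimes M}
$$
is a well-defined, non-zero, $\Gamma$-invariant $M$-canonical form
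on~$\cD_L$.

From here to the end of Section~\ref{monodromy}, let $L$, $\Gamma$ and $F$
be as in part (i) or part (ii) of Theorem~\ref{criterion}. In particular
$-1\notin\Gamma$, so $\Gamma$ acts faithfully on $\cD_L$. The free orbits
form a smooth dense Zariski open subset $X\subset\cF_L(\Gamma)$, over which
$\cD_L$ is an unramified covering. Let $Y$ be any smooth projective
compactification of $X$ such that $Y\setminus X$ is a divisor.

Near a smooth point of $Y\setminus X$, choose a polydisc
$\Delta\times\Delta^{n-1}$ with coordinates $t$ and $x=(x_2,\dots,x_n)$ in
which the divisor is $t=0$. Put $t=\ee(\tau)$, with $\tau$ in a half-plane
$\HH=\{\Im\tau>y_0\}$. The inclusion $\Delta^*\times\Delta^{n-1}\subset X$
lifts to a holomorphic map
\begin{equation}\label{lift}
\varphi\colon\HH\times\Delta^{n-1}\to\cD_L,\qquad
\varphi(\tau+1,x)=g\,\varphi(\tau,x),
\end{equation}
for some $g\in\Gamma$. All limits and estimates below are for fixed $x$ as
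$\Im\tau\to\infty$, and $J$ is computed in the coordinates $(\tau,x)$.

\begin{proposition}\label{local}
After shrinking the polydisc, $\varphi$ has a holomorphic lift $w$ to
$\cD_L^\bullet$ such that
\begin{itemize}
\item[(a)] $G(w)$ is bounded for every cusp form $G$ of positive weight;
\item[(b)] $F(w)J(w)=O(|t|)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{criterion}, assuming
Proposition~\ref{local}]
In case (ii), take $M\geq1$ and $G\in S_{M(n-a)}(\Gamma,1)$. In case (i),
take $M=1$ and $G=1$. The form $\Omega(F^MG)$ descends to $X$, and in the
polydisc it equals
$$
G(w)\left(\frac{F(w)J(w)}{2\pi i\,t}\right)^{M}
(dt\wedge dx_2\wedge\dots\wedge dx_n)^{\otimes M}.
$$
For each $x$ the coefficient is bounded as $t\to0$, so its Laurent series
in $t$ has no negative terms. Thus $\Omega(F^MG)$ extends over the smooth
points of $Y\setminus X$, and hence over all of $Y$ by Hartogs' theorem. In
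case (i) we get $h^0(Y,K_Y)>0$. In case (ii) we get
$h^0(Y,MK_Y)\ge\dim S_{M(n-a)}(\Gamma,1)$, so $Y$ is of general type
by~(C2).
\end{proof}

\section{Monodromy around a boundary divisor}\label{monodromy}

In this section we prove Proposition~\ref{local}.

\subsection{The period vector}

A point $[Z]\in\cD_L$ defines a polarised Hodge structure of weight~$2$ on
$L$, with Hodge filtration $\CC Z\subset Z^\perp\subset L_\CC$. Because
$(Z,dZ)=0$, every holomorphic map to $\cD_L$ is horizontal. So the
monodromy theorem and the nilpotent orbit theorem
\cite[(4.5), (4.12), (6.1)]{Sch} apply. They say the following.

\begin{theorem}[Borel, Schmid]\label{schmid}
Let $\varphi$ and $g$ be as in \eqref{lift}.
\begin{itemize}
\item[(i)] We have $g=s\exp N$, where $s\in\Orth(L_\QQ)$ has finite order
$m$, and $N\in\mathfrak{so}(L_\QQ)$ commutes with $s$ and satisfies
$N^3=0$.
\item[(ii)] The map $\psi=\exp(-\tau N)\varphi$ to the quadric $(Z,Z)=0$ in
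$\PP(L_\CC)$, regarded as a function of $q=\ee(\tau/m)$ and $x$, extends
holomorphically over $q=0$.
\item[(iii)] For each $x$, the point $\exp(\tau N)\psi(0,x)$ lies in
$\cD_L$ when $\Im\tau$ is large.
\end{itemize}
\end{theorem}

The substitution $\tau\mapsto\tau+1$ takes $\psi$ to $s\psi$. So the line
$\psi(0,0)$ is an eigenline of $s$, with eigenvalue $\alpha$, say. The
bilinear form pairs the eigenspaces for $\alpha$ and $\bar\alpha$
perfectly. We may therefore choose $u\in L_\CC$, not orthogonal to
$\psi(0,0)$, with $su=\bar\alpha u$. After shrinking the polydisc, $\psi$
has a unique holomorphic lift $v(q,x)\in L_\CC$ with $(u,v)=1$. We define
$$
w=\exp(\tau N)\,v,
$$
which is a lift of $\varphi$. Since $(u,sv)=\alpha$, the substitution
$\tau\mapsto\tau+1$ acts by
\begin{equation}\label{shift}
v\mapsto\alpha^{-1}sv,\qquad w\mapsto\alpha^{-1}gw .
\end{equation}

\begin{lemma}\label{limit}
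If $N=0$, then $w$ tends to a point of $\cD_L^\bullet$. If $N\ne0$, then
$G(w)\to0$ for every cusp form $G$ of positive weight. In particular,
Proposition~\ref{local}(a) holds.
\end{lemma}

\begin{proof}
Put $v_0=v(0,x)$ and $y=\Im\tau$. If $N=0$ then $w\to v_0$, and
$v_0\in\cD_L^\bullet$ by Theorem~\ref{schmid}(iii).

In general the polynomial
$$
P(y)=(\exp(2iyN)v_0,\bar v_0)
=\big(\exp(\tau N)v_0,\overline{\exp(\tau N)v_0}\,\big)
$$
is positive for large $y$. Suppose it is constant. Then
$\tau\mapsto[\exp(\tau N)v_0]$ maps all of $\CC$ into $\cD_L$, which is
isomorphic to a bounded domain, so this map is constant. The unipotent
element $\exp N$ then lies in the compact stabiliser of a point of $\cD_L$,
and $N=0$.

So if $N\ne0$ we have $P(y)\to\infty$. As $v-v_0$ decays exponentially in
$y$, also $(w,\bar w)=(\exp(2iyN)v,\bar v)\to\infty$. Now (C1) gives
$G(w)\to0$.
\end{proof}

\subsection{The determinant}

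Apply \eqref{defJ} with $\exp(\tau N)u$ in place of $u$. Since
$\exp(\tau N)$ is an isometry of determinant~$1$, we obtain
\begin{equation}\label{Jv}
J(w)=\det\big(u,\ v,\ \partial_\tau v+Nv,\
\partial_{x_2}v,\dots,\partial_{x_n}v\big),
\qquad \partial_\tau=\tfrac{2\pi i}{m}\,q\,\partial_q .
\end{equation}
Complete $u$ to a basis $u,u_1,\dots,u_{n+1}$ of eigenvectors of $s$. Write
the eigenvalue on $u_j$ as $\alpha\,\ee(\theta_j)$ with $0\le\theta_j<1$,
and put
$$
\Sigma=\theta_1+\dots+\theta_{n+1}.
$$
When $g$ has finite order, this is the sum that appears in the Reid--Tai
criterion \cite{Re,T}.

\begin{lemma}\label{order}
$J(w)=O(|t|^\Sigma)$.
\end{lemma}

\begin{proof}
Every column of \eqref{Jv} after the first is holomorphic at $q=0$. By
\eqref{shift}, and because $N$ commutes with $s$, it is multiplied by
$\alpha^{-1}s$ under $\tau\mapsto\tau+1$. Its $u_j$-coordinate is therefore
a power series in $q$ whose exponents are congruent to $m\theta_j$ modulo
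$m$. So this coordinate is $O(|t|^{\theta_j})$. Up to a constant, $J(w)$ is
the determinant of these coordinates for $1\le j\le n+1$.
\end{proof}

\begin{lemma}\label{age}
If $\alpha\ne\pm1$ then $\Sigma\ge1$.
\end{lemma}

\begin{proof}
We use only that $s$ is a rational matrix of finite order. Changing the
signs of both $s$ and $\alpha$ does not change $\Sigma$, so we may assume
that $\alpha=\ee(-\beta)$ with $0<\beta<\frac12$.

Remove one copy each of $\alpha$ and $\bar\alpha$ from the eigenvalues of
$s$. The remaining $n$ eigenvalues are stable under complex conjugation.
An eigenvalue $1$ contributes $\beta$ to $\Sigma$, and an eigenvalue $-1$
contributes $\beta+\frac12$. A pair $\ee(\pm b)$ with $0<b<\frac12$
contributes $2\beta$ if $b\le\beta$, and $2\beta+1$ if $b>\beta$. Hence
$\Sigma\ge n\beta$. As $n\geq 6$, we are done if $\beta\ge\frac16$.

If $\beta<\frac16$, the algebraic integer $1-\alpha$ satisfies
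$0<|1-\alpha|<1$. Its norm is a non-zero integer, so some Galois conjugate
$\alpha'$ of $\alpha$ has $|1-\alpha'|>1$. Then $\alpha'$ and
$\bar\alpha'$ are a pair of non-real eigenvalues of $s$ with
$b>\frac16>\beta$, and they alone contribute more than~$1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}(b)]
By Lemmas~\ref{limit} and~\ref{order}, both $F(w)$ and $J(w)$ are bounded,
and there is nothing more to prove if $\Sigma\ge1$. By Lemma~\ref{age} we
may therefore assume that $\alpha=\pm1$. By \eqref{shift}, the substitution
$\tau\mapsto\tau+1$ multiplies $F(w)$ by $\alpha^a\det g$ and $J(w)$ by
$\alpha^{-n}\det g$.

\smallskip\noindent{\bf Case I.} Suppose that $\alpha=1$ or $a=n$. Then
$F(w)J(w)$ is a single-valued holomorphic function of $t$, so it is enough
to show that it tends to~$0$. If $N\ne0$, then $F(w)\to0$ by
Lemma~\ref{limit}. If $N=0$, the third column of \eqref{Jv} tends to $0$,
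so $J(w)\to0$.

\smallskip\noindent{\bf Case II.} Suppose that $\alpha=-1$ and $a<n$. The
eigenvalues of the real matrix $-s$ are $1$ (on $u$) and the
$\ee(\theta_j)$. Each eigenvalue $-1$ contributes $\frac12$ to $\Sigma$ and
each non-real conjugate pair contributes $1$. Thus
$\Sigma=\frac12\rank(s+1)$. This is not zero, because $s=-1$ would give
$(g+1)^3=(1-\exp N)^3=0$.

The only case left is $\Sigma=\frac12$, in which $\sigma=-s$ is a
reflection. We claim that $F(w)\to0$. For $N\ne0$ this is
Lemma~\ref{limit}. For $N=0$ we have $-\sigma=g\in\Gamma$, and by
\eqref{shift} the limit of $w$ lies on the mirror of $\sigma$, where $F$
vanishes. This proves the claim. Since $F(w)^2$ is a single-valued function
of $t$, it follows that $F(w)=O(|t|^{1/2})$. Lemma~\ref{order} gives
$J(w)=O(|t|^{1/2})$ as well.
\end{proof}

\section{Quasi-pullback of the Borcherds form}\label{borcherds}

Let $\Lambda=2U\oplus3E_8(-1)$. A root of $\Lambda$ is a vector of square
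$-2$, and a root of $E_8$ is a vector of square~$2$. Borcherds
\cite[\S10, Example~2]{B} constructed a modular form $\Phi_{12}$ of weight
$12$ and character $\det$ for $\Orth^+(\Lambda)$ whose divisor is the sum
of the hyperplane sections $\delta^\perp$, one for each pair of roots
$\pm\delta$, each with multiplicity one (see also \cite{BKPS}).

For $l\in E_8$, let $N_l$ be the number of roots of $E_8$ orthogonal
to~$l$. We do not require $l$ to be primitive.

\begin{proposition}\label{pullback}
Suppose that $l\in E_8$ satisfies $l^2=2d$ and $0<N_l<24$. Then there is a
non-zero $F\in S_{12+N_l/2}(\Gamma_{2d},\det)$ that vanishes on the mirror
of every reflection $\sigma$ with $-\sigma\in\Gamma_{2d}$.
\end{proposition}

\begin{proof}
Identify $L=L_{2d}$ with $2U\oplus2E_8(-1)\oplus\ZZ l\subset\Lambda$. Its
orthogonal complement is $K_0=l^\perp\subset E_8(-1)$. Let
$\pm r_1,\dots,\pm r_\nu$ be the roots of $K_0$, so that $\nu=N_l/2$, and
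put
$$
\Psi(Z)=\frac{\Phi_{12}(Z)}{(Z,r_1)\cdots(Z,r_\nu)},\qquad
F=\Psi|_{\cD_L^\bullet}.
$$
The function $\Psi$ is holomorphic. It vanishes exactly on the hyperplanes
$\delta^\perp$ for the roots $\delta\notin K_0$. None of these contains
$\cD_L^\bullet$, so $F\ne0$.

\smallskip\noindent{\it Modularity.} For $g\in\Gamma_{2d}$, let $\tilde g$
be the isometry of $\Lambda_\QQ$ that is $g$ on $L$ and the identity on
$K_0$. If $y\in\Lambda$, its projection $y'$ to $L_\QQ$ lies in $L^\vee$, so
$\tilde gy-y=gy'-y'\in L$. Hence $\tilde g\in\Orth^+(\Lambda)$. As
$\tilde g$ fixes each $r_i$, the function $F$ is a modular form of weight
$12+\nu$ and character $\det$.

\smallskip\noindent{\it Cusps.} Take any $f,f'\in L_\QQ$ as in
\eqref{tube}, and use them also for $\Lambda$. The tube coordinate for
$\Lambda$ is then $z+\zeta$, where $z$ is the tube coordinate for $L$ and
$\zeta\in K_0\otimes\CC$. Splitting the Fourier indices in the same way, we
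have
$$
(\zeta,r_1)\cdots(\zeta,r_\nu)\,\Psi(Z(z+\zeta))
=\sum_{\mu^2+\kappa^2\ge0}c(\mu,\kappa)\,\ee\big((\mu,z)+(\kappa,\zeta)\big).
$$
Differentiate $\nu$ times in a direction in $K_0$ that is orthogonal to no
$r_i$, and set $\zeta=0$. The left side becomes a non-zero multiple of
$F(Z(z))$. On the right, the terms with $\kappa=0$ disappear because
$\nu\ge1$. The others have $\mu^2\ge-\kappa^2>0$. So $F$ is a cusp form.

\smallskip\noindent{\it Mirrors.} Let $\sigma$ be the reflection in
$r\in L$, and suppose that $g=-\sigma\in\Gamma_{2d}$. We may assume that the
mirror is not empty, so $r^2<0$. The fixed lattice of the involution
$\tilde g$ is $K=\Lambda\cap(\QQ r+\QQ K_0)$. It is negative definite of
rank~$8$ and orthogonal to the mirror. It suffices to show that $K$ has at
least $24$ roots. For then one of them, $\delta$, is not in $K_0$, and
$\Psi$ vanishes on $\delta^\perp$, which contains the mirror.

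Since $\Lambda$ is unimodular and $K$ is primitive, the orthogonal
projection $y\mapsto\frac12(y+\tilde gy)$ maps $\Lambda$ onto $K^\vee$.
Hence $2K^\vee\subset K$. The bilinear form modulo~$2$ is alternating. It
is non-degenerate on $E_8/2E_8$, so it has rank $6$ on the hyperplane
$K_0/2K_0$, and therefore rank $6$ or $8$ on $K/2K$. Thus $K^\vee/K$ is
$(\ZZ/2\ZZ)^2$ or trivial. In the first case $y\mapsto y^2$ is a
homomorphism $K^\vee/K\to\frac12\ZZ/\ZZ$, and adjoining a non-zero element
of its kernel to $K$ gives an integral unimodular lattice.

So $K(-1)$ has index at most $2$ in a positive definite unimodular lattice
of rank~$8$. The only such lattices are $\ZZ^8$ and $E_8$ \cite{Kn}. Both
contain all the vectors $e_i-e_j$ for some orthonormal basis
$e_1,\dots,e_8$ of $\RR^8$. The relation $e_i-e_j\in K(-1)$ divides the
indices into at most two classes, of sizes $k$ and $8-k$. This gives
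$k(k-1)+(8-k)(7-k)\ge24$ roots of~$K$.
\end{proof}

\section{Vectors in $E_8$ orthogonal to few roots}\label{vectors}

\begin{proposition}\label{exist}
If $d\ge62$ or $d\in\{46,50,52,54,57,58,60\}$, there is $l\in E_8$ with
$l^2=2d$ and $2\le N_l\le12$. If
$d\in\{40,42,43,48,49,51,53,55,56,59,61\}$, there is one with $N_l=14$.
\end{proposition}

We use the usual model of $E_8$ in $\RR^8$, which contains all integer
vectors with even coordinate sum. Its roots are the integral roots
$\pm e_i\pm e_j$ and the half-integral roots $\frac12(\pm1,\dots,\pm1)$
with an even number of minus signs.

A \emph{tail} is a vector $x=(x_1,\dots,x_7)$ of non-negative integers. We
put $x^2=\sum x_i^2$ and $|x|=\sum x_i$. We write a tail as the string of
its non-zero entries, so $11223$ means $(1,1,2,2,3,0,0)$. Let $z$ be the
number of zero entries of $x$, and $p$ the number of pairs $i<j$ with
$x_i=x_j\ne0$. Define
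\begin{align*}
A(x)&=2z(z-1)+2p,\\
B_k(x)&=2\,\#\Big\{I\subset\{1,\dots,7\}\ \Big|\ \#I\text{ is even},\
\sum_{i\in I}x_i=k\Big\}.
\end{align*}

\begin{lemma}\label{count}
Let $x$ be a tail, and let $c>\max x_i$ be an integer with $c^2+x^2=2d$.
Then $l=(-c,x_1,\dots,x_7)$ lies in $E_8$, has $l^2=2d$, and
$$
N_l=A(x)+B_k(x),\qquad k=\tfrac12(|x|-c).
$$
In particular $N_l=A(x)$ if $c>|x|$.
\end{lemma}

\begin{proof}
The coordinate sum of $l$ is congruent to $l^2=2d$ modulo $2$, so
$l\in E_8$. Each pair of zero coordinates gives four integral roots
orthogonal to $l$, each pair of equal non-zero coordinates gives two, and
there are no others. Up to sign, a half-integral root has first coordinate
$\frac12$, and is then determined by the even set $I$ of places where it is
negative. It is orthogonal to $l$ exactly when
$-c+|x|-2\sum_{i\in I}x_i=0$.
\end{proof}

\begin{lemma}\label{long}
For every $Q\ge50$ there is a tail $x$ with $x^2=Q$, $2\le A(x)\le12$ and
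$|x|^2\le5Q$.
\end{lemma}

\begin{proof}
The strings $22$, $13$, $24$ and $112$ have squares $8$, $10$, $20$ and
$6$, which represent all the even classes modulo~$8$. Choose one whose
square, subtracted from $Q$, leaves a remainder congruent to $3$ or $6$
modulo~$8$. By the three squares theorem \cite[Chapter~IV, Appendix]{Se},
every positive integer not of the form $4^i(8j+7)$ is a sum of three
squares, so this remainder is. Modulo $8$ the three squares are $1,1,1$ or
$1,1,4$. Hence none is zero and at most one is even. Append their square
roots to the chosen string to get~$x$.

If the string was $22$, $24$ or $13$, then $z=2$, and $|x|^2\le5Q$ by the
Cauchy--Schwarz inequality. No non-zero value occurs four times in $x$. For
$22$ and $24$ this follows from the parities, and for $13$ it would force
$Q=13$ or $Q=37$. So $p\le4$, and $A(x)=4+2p\le12$.

If the string was $112$, then $z=1$ and $p\ge1$. Some entry exceeds $2$, so
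the six non-zero entries take at least three values. Hence $p\le6$, and
$2\le A(x)\le12$. Finally, since $Q\ge48$,
$$
|x|^2\le\big(4+\sqrt{3(Q-6)}\,\big)^2\le3Q+8\sqrt{3Q}\le5Q,
$$
as required.
\end{proof}

\begin{lemma}\label{short}
Let $2d=c^2+Q$ with $c\ge10$ and $19\le Q\le49$. Then there is $l\in E_8$
with $l^2=2d$ and $2\le N_l\le12$, unless $(c,Q)=(10,22)$. In that case
$d=61$, and there is one with $N_l=14$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{count} to the tail with $x^2=Q$ in Table~I. Since
$c\ge10$, we need $B_k$ only for $0\le k\le\frac12(|x|-10)$, and the table
lists all these values. In every row $A\ge2$ and $A+B_k\le12$, except for
$Q=22$ and $k=0$, where $A+B_0=14$.
\end{proof}

\begin{center}
\begin{tabular}{|c|l|c|l||c|l|c|l|}
\hline
\multicolumn{8}{|c|}{{\bf Table I.} Tails with $19\le x^2\le49$}\\
\hline
$Q$&$x$&$A$&$B_0,B_1,B_2$&$Q$&$x$&$A$&$B_0,B_1,B_2$\\
\hline
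19&11223&8&--&35&11225&8&4\\
20&111223&8&2&36&122333&8&2, 2, 4\\
21&11133&12&--&37&1122333&10&2, 0, 2\\
22&12223&10&4&38&122234&6&2, 2, 6\\
23&11124&10&--&39&12334&6&4, 4\\
24&11233&8&4&40&112334&4&2, 4, 4\\
25&111233&8&2&41&111235&6&2, 6\\
26&11224&8&4&42&112244&6&2, 4, 6\\
27&12233&8&4&43&12235&6&4, 4\\
28&112233&6&2, 4&44&112235&4&2, 4, 6\\
29&1112233&10&2, 0&45&113334&8&2, 4, 2\\
30&112224&8&2, 4&46&12344&6&4, 4, 4\\
31&11234&6&4&47&112344&4&2, 4, 4\\
32&111234&6&2, 6&48&12335&6&4, 4, 4\\
33&112333&8&2, 4&49&112335&4&2, 4, 4\\
34&12234&6&4, 4&&&&\\
\hline
\end{tabular}
\end{center}

\noindent{\it Remark.} The entries can be read directly from the strings.
If $x$ has $m_1$ entries equal to $1$ and $m_2$ equal to $2$, then
$$
(B_0,B_1,B_2)=
\begin{cases}
2^z\big(1,\ m_1,\ m_2+\binom{m_1}2\big)&\text{if }z\ge1,\\[2pt]
2\big(1,\ 0,\ \binom{m_1}2\big)&\text{if }z=0.
\end{cases}
$$

\begin{proof}[Proof of Proposition~\ref{exist}]
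Suppose first that $d\ge60$. Let $c$ be the largest integer with
$c^2\le2d-19$, and put $Q=2d-c^2$. Then
$$
c\ge10,\qquad 19\le Q\le2c+19 .
$$
If $Q\le49$ we apply Lemma~\ref{short}. If $Q\ge50$ then $c\ge16$, so the
tail given by Lemma~\ref{long} satisfies
$$
|x|^2\le5Q\le10c+95<c^2 .
$$
By Lemma~\ref{count} we then have $N_l=A(x)$, which lies between $2$
and~$12$.

For the sixteen values $d<60$, apply Lemma~\ref{count} to Table~II. Here
$k\le1$ in every row.
\end{proof}

\begin{center}
\begin{tabular}{|c|c|l|c||c|c|l|c|}
\hline
\multicolumn{8}{|c|}{{\bf Table II.} Vectors $l=(-c,x)$ with $d<60$}\\
\hline
$d$&$c$&$x$&$A+B_k$&$d$&$c$&$x$&$A+B_k$\\
\hline
40&8&11123&$10+4$&52&9&112223&$8+4$\\
42&8&111223&$8+6$&53&9&111233&$8+6$\\
43&8&12223&$10+4$&54&9&12233&$8+4$\\
46&9&11122&$12+0$&55&9&12224&$10+4$\\
48&9&111222&$12+2$&56&10&111122&$14+0$\\
49&9&111123&$12+2$&57&10&11222&$12+0$\\
50&9&11223&$8+4$&58&10&11123&$10+0$\\
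51&9&1111223&$14+0$&59&10&1223&$14+0$\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\ge40$ with $d\notin\{41,44,45,47\}$. For $g\in\Gamma_{2d}$, the
endomorphism $(g+1)^3$ acts on $L_{2d}^\vee/L_{2d}\cong\ZZ/2d\ZZ$ as
multiplication by~$8$, so it is not zero. Thus Theorem~\ref{criterion}
applies to $\Gamma_{2d}$, with $n=19$.

Take $l$ from Proposition~\ref{exist}, and let $F$ be the cusp form of
weight $12+N_l/2$ given by Proposition~\ref{pullback}. If $d\ge62$ or
$d\in\{46,50,52,54,57,58,60\}$, the weight is at most $18$, and $\cF_{2d}$
is of general type by Theorem~\ref{criterion}(ii). For the other values of
$d$ the weight is $19$, and $\cF_{2d}$ has non-negative Kodaira dimension
by Theorem~\ref{criterion}(i).
\end{proof}

\begin{thebibliography}{BKPS}

\bibitem[BB]{BB} W.L. Baily, A. Borel, Compactification of arithmetic
quotients of bounded symmetric domains. Ann. of Math. {\bf 84} (1966),
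442--528.

\bibitem[BBBF]{BBBF} I. Barros, P. Beri, E. Brakkee, L. Flapan, Kodaira
dimension of moduli spaces of hyperk\"ahler varieties. arXiv:2212.12586.

\bibitem[B]{B} R.E. Borcherds, Automorphic forms on $\Orth_{s+2,2}(\RR)$
and infinite products. Invent. Math. {\bf 120} (1995), 161--213.

\bibitem[BKPS]{BKPS} R.E. Borcherds, L. Katzarkov, T. Pantev, N.I.
Shepherd-Barron, Families of K3 surfaces. J. Algebraic Geom. {\bf 7}
(1998), 183--193.

\bibitem[Fr]{Fr} E. Freitag, Siegelsche Modulfunktionen. Grundlehren
{\bf 254}, Springer, 1983.

\bibitem[G]{G} V. Gritsenko, Modular forms and moduli spaces of abelian and
K3 surfaces. St. Petersburg Math. J. {\bf 6} (1995), 1179--1208.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G.K. Sankaran, The Kodaira
dimension of the moduli of K3 surfaces. Invent. Math. {\bf 169} (2007),
519--567. arXiv:math/0607339.

\bibitem[GHS2]{GHS2} V. Gritsenko, K. Hulek, G.K. Sankaran, Moduli of K3
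surfaces and irreducible symplectic manifolds. Handbook of Moduli, Vol.~I,
International Press, 2013. arXiv:1012.4155.

\bibitem[HC]{HC} Harish-Chandra, Automorphic forms on semisimple Lie
groups. Lecture Notes in Math. {\bf 62}, Springer, 1968.

\bibitem[HM]{HM} S. Horinaga, Y. Maeda, On the singularities and the
Kodaira dimension of unitary Shimura varieties. arXiv:2609.18146.

\bibitem[Kn]{Kn} M. Kneser, Klassenzahlen definiter quadratischer Formen.
Arch. Math. {\bf 8} (1957), 241--250.

\bibitem[Ko1]{Ko1} S. Kondo, On the Kodaira dimension of the moduli space
of K3 surfaces. Compositio Math. {\bf 89} (1993), 251--299.

\bibitem[Ko2]{Ko2} S. Kondo, On the Kodaira dimension of the moduli space
of K3 surfaces II. Compositio Math. {\bf 116} (1999), 111--117.

\bibitem[Ma1]{Ma1} S. Ma, On the Kodaira dimension of orthogonal modular
varieties. Invent. Math. {\bf 212} (2018), 859--911. arXiv:1701.03225.

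\bibitem[Ma2]{Ma2} S. Ma, Irregular cusps of orthogonal modular varieties.
Canad. J. Math., published online 2024. arXiv:2101.02950.

\bibitem[PS]{PS} A. Peterson, G.K. Sankaran, On some lattice computations
related to moduli problems, with an appendix by V. Gritsenko.
arXiv:1008.5027.

\bibitem[Re]{Re} M. Reid, Canonical 3-folds. Journ\'ees de G\'eom\'etrie
Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

\bibitem[Sch]{Sch} W. Schmid, Variation of Hodge structure: the
singularities of the period mapping. Invent. Math. {\bf 22} (1973),
211--319.

\bibitem[Se]{Se} J.-P. Serre, A course in arithmetic. Graduate Texts in
Math. {\bf 7}, Springer, 1973.

\bibitem[T]{T} Y.-S. Tai, On the Kodaira dimension of the moduli space of
abelian varieties. Invent. Math. {\bf 68} (1982), 425--439.

\end{thebibliography}

\end{document}
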